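\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title{Overtwisted CR Boundaries in Every Indefinite Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact topology of closed CR manifolds with nondegenerate Levi form. In dimension at least five, a definite Levi form forces the contact structure to be symplectically fillable and tight. We prove that both conclusions fail in every other signature, even for boundaries of complex manifolds. For all $p,q\geq 1$ we construct compact complex manifolds whose real-analytic boundary has Levi signature $(p,q)$ and is overtwisted. In the same signatures we obtain boundaries which are hypertight but not strongly fillable. The construction uses number fields with at least two real places.
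\end{abstract}

\noindent\textit{Keywords:} CR geometry, indefinite Levi form, overtwisted contact structures, symplectic fillings\\
\textit{MSC:} 32V05, 32V15, 53D35, 32J18

\tableofcontents

\section{Introduction}

Real hypersurfaces in complex manifolds are a classical source of contact structures, and it is a basic problem to decide which contact structures arise from complex geometry. In dimension three every cooriented contact structure underlies a CR structure, since the integrability condition is void. From dimension five on, integrability is a strong condition. By Boutet de Monvel \cite{bdm} and Harvey--Lawson \cite{hl}, a closed strictly pseudoconvex CR manifold of dimension at least five bounds a Stein space with isolated singularities, and a resolution of this space provides a strong symplectic filling. Fillable contact structures are tight. This goes back to Gromov and Eliashberg \cite{gr,el} in dimension three; for higher dimensions see \cite{ni,bem,ssz}. Hence the overtwisted structures, which exist in every almost contact class by Borman--Eliashberg--Murphy \cite{bem}, never underlie a strictly pseudoconvex CR structure on a closed manifold of dimension at least five. The Stein space also restricts cup products and Chern classes, see \cite{bu,pp,ta1}.

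The maximal complex distribution of a CR manifold is a contact structure as soon as the Levi form is nondegenerate. Much less is known about closed CR manifolds of indefinite signature. Biquard \cite{bi} studied deformations in Lorentzian signature, and Case--Curry--Matveev \cite{ccm} found compact non-flat examples with essential automorphisms. Recently Takeuchi \cite{ta2} asked whether the cohomological restrictions survive in indefinite signature, and showed that they do not. His examples are circle bundles over pseudo-K\"ahler manifolds. Like all Boothby--Wang bundles, they are strongly filled by disc bundles and hence tight. This leaves open whether the underlying rigidity statement survives: \emph{is the contact structure of a closed Levi nondegenerate CR manifold of dimension at least five always fillable, or at least tight?} One can ask the same under the stronger assumption that the manifold bounds a compact complex manifold. We know of no answer in the literature for any indefinite signature.

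In this article we answer these questions in all signatures. Both conclusions hold precisely when the Levi form is definite, and the assumption of a complex filling does not help. In particular, a single negative Levi eigenvalue allows the boundary of a compact complex manifold to be overtwisted. The examples are explicit. Let $y=\operatorname{Im}z$ for $z\in\C^n$, let $w\in\C^*$, and put $\nu^2=y_2\cdots y_{n-1}$ on the set where these factors are positive. In Lorentzian signature our manifolds are compact quotients of the closures, in a suitable open subset of $\C^{n+1}$, of the hypersurfaces
\begin{equation}\label{intro}
\nu^2y_1^2|w|^2=F\!\left(\frac{\nu y_0}{|w|}\right).
\end{equation}
The choice $F(Y)=1-Y^2$ gives a tight, non-fillable contact structure. Changing $F$ so that it equals $(1+Y^2)^{-1}$ for $Y\le 0$ gives an overtwisted one.

The closest earlier construction is that of Massot--Niederkr\"uger--Wendl \cite{mnw}. Building on Geiges \cite{ge} and Mori \cite{mo}, they used a number field with one distinguished real place to define Giroux torsion and Lutz twists in all dimensions. Their construction concerns contact forms and does not provide integrable CR structures. We use their arithmetic setting and their filling obstruction. The new point is to distinguish \emph{two} real places and to let the units act on the additional coordinate $w$ through the ratio of these places. Adjacent Giroux domains then belong to different places, and they fit together into a single hypersurface. The ambient complex manifolds are relatives of those of Sankaran \cite{sa} and Oeljeklaus--Toma \cite{ot}.

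Section \ref{prel} collects the facts about tube hypersurfaces and the three results from contact topology which we need. In section \ref{dom} we construct the domains and determine their Levi signature in Proposition \ref{levi}. Each complex place of the field contributes one positive and one negative eigenvalue, which is how all signatures are reached. Section \ref{cont} identifies the contact structures. Overtwistedness is proved in Theorem \ref{ot} with the criterion of Casals--Murphy--Presas \cite{cmp}, and the non-fillable tight examples are obtained in Theorem \ref{ht}. In section \ref{comp} we compactify the ambient manifold, so that our hypersurfaces bound on both sides. This yields the main results, Theorems \ref{main} and \ref{dich}.

\section{CR geometry and contact topology}\label{prel}

\subsection*{Levi forms and tube hypersurfaces}

A CR structure on a manifold $M^{2n+1}$ is a hyperplane field $H$ with a complex structure $J$ whose $i$-eigenbundle is involutive. All hyperplane fields in this article are coorientable. Let $M=\{\rho=0\}$ be a regular level set in a complex manifold. Then $H=\ker\alpha$ with $\alpha=(d\rho\circ J)|_{TM}$, and the Levi form is the restriction of the complex Hessian of $\rho$ to $H$. It has \emph{signature} $(p,q)$ if it has $p$ positive and $q$ negative eigenvalues and $p+q=n$. In this case $\alpha$ is a contact form. For the boundary of a domain we take $\rho<0$ inside, so passing to the complementary domain interchanges $p$ and $q$.

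\begin{prop}\label{tube}
Let $S=\{\rho=0\}$ be a regular level set in an open subset of a real vector space $V$, and let $M=\{x+iy\in V\otimes\C\mid y\in S\}$. Then $\alpha=\sum_k\partial_k\rho(y)\,dx_k$, and the Levi form of $M$ has the signature of $\II:=\Hess\rho|_{TS}$. If $\II$ is nondegenerate, then the following hold:
\begin{enumerate}
\item The map $S\times\R_+\to V^*$, $(y,c)\mapsto c\,d\rho_y$, is a local diffeomorphism.
\item The Reeb orbits of $\alpha$ are the lines $\tau\mapsto x+\tau v(y)+iy$, for certain vectors $v(y)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
The formula for $\alpha$ follows from $J\partial_{x_k}=\partial_{y_k}$. We have $H=T_yS\otimes\C$, and the complex Hessian of $\rho$ is the Hermitian extension of $\frac14\Hess\rho$. This gives the signature.

If $\II$ is nondegenerate, then $\Hess\rho(T_yS,\cdot)$ is a hyperplane in $V^*$ which does not contain $d\rho_y$. This proves 1. It also shows that there is a vector $v(y)\in V$ with $\Hess\rho(T_yS,v(y))=0$ and $d\rho_y(v(y))=1$. Since $d\alpha=\sum_k d(\partial_k\rho)\wedge dx_k$, the field $\sum_k v_k(y)\partial_{x_k}$ is the Reeb field.
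\end{proof}

\subsection*{Overtwistedness and fillability}

A contact manifold is \emph{overtwisted} if it contains an overtwisted disc in the sense of \cite{bem}, and \emph{tight} otherwise. Of the definition we only use that such a disc is a compact set with a prescribed germ of contact structure. A contact structure is \emph{hypertight} if it has a contact form without contractible closed Reeb orbits. A \emph{strong filling} is a compact symplectic manifold with the given boundary, together with an outward pointing Liouville field near the boundary which induces the contact structure.

Let $\Sigma$ be a compact manifold with boundary, and let $f\geq 0$ be a function with regular zero set $\partial\Sigma$. Let $\alpha_0$ be a $1$-form on $\Sigma$ such that $d(\alpha_0/f)$ is symplectic in the interior and $\alpha_0$ restricts to a contact form on $\partial\Sigma$. Then $(\Sigma\times S^1,\ker(f\,d\theta+\alpha_0))$ is called a \emph{Giroux domain}, see \cite{mnw}.

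We use the following results. Here $\lambda_{st}$ denotes the standard Liouville form on $\C^{n-1}$.
\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{cmp} Let $\alpha_{ot}$ be any contact form on $\R^3$ with overtwisted kernel. A contact manifold of dimension $2n+1\geq5$ is overtwisted if and only if $(\R^3\times\C^{n-1},\ker(\alpha_{ot}+\lambda_{st}))$ admits a contact embedding into it. This criterion has its origin in \cite{np}.
\item[(B)] \cite{ah,bem} On a closed overtwisted manifold every contact form has a contractible closed Reeb orbit. Thus closed hypertight manifolds are tight.
\item[(C)] \cite[Theorem B]{mnw} A closed contact manifold is not strongly fillable if it contains a connected submanifold of codimension $0$ with nonempty boundary which is obtained by gluing together two Giroux domains.
\end{itemize}

\section{Domains from number fields}\label{dom}

\subsection*{The ambient manifold}

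Fix $1\le p\le q$ and put $n=p+q$. Choose a number field $K$ with $q-p+2$ real places and $p-1$ complex places. Such fields exist for any prescribed numbers of places, and $K$ has degree $n$. Singling out two real places, we write
\[
K_\R=K\otimes_{\mathbb Q}\R=\R\times\R\times E,\qquad E=\R^{q-p}\times\C^{p-1},
\]
with elements $y=(y_0,y_1,y')$. Let $N$ and $\tr$ be the norm and trace of the real algebra $E$, and let $E^\circ=\R_+^{q-p}\times(\C^*)^{p-1}$. For $n=2$ we have $E=0$, the group $E^\circ$ is trivial and $N=1$.

We split $E=E_+\oplus E_-$ into the elements with real and with purely imaginary components. This splitting is orthogonal for the quadratic form $\tr(\sigma^2)$, which is positive definite on $E_+$ and negative definite on $E_-$. Moreover,
\begin{equation}\label{dims}
\dim E_+=q-1,\qquad \dim E_-=p-1,\qquad \tr|_{E_-}=0 .
\end{equation}

Write the points of $K_\R\otimes_\R\C\cong\C^n$ as $z=x+iy$ with $x,y\in K_\R$, and set
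\[
\widetilde X=\{(z,w)\in\C^n\times\C\mid y'\in E^\circ,\ (y_0,w)\neq(0,0)\}.
\]
Let $T=\{u\in\R_+\times\R_+\times E^\circ\mid u_0u_1N(u')=1\}$. The connected Lie group $G=K_\R\rtimes T$ acts holomorphically on $\widetilde X$ by
\begin{equation}\label{act}
(b,u)\cdot(z,w)=(uz+b,\ \chi(u)w),\qquad \chi(u)=(u_0/u_1)^{1/2}.
\end{equation}
Put $\nu=N(y')^{1/2}$. Under (\ref{act}), the functions $\nu y_0$, $w$ and $R=(\nu^2y_0^2+|w|^2)^{1/2}$ are multiplied by $\chi(u)$, whereas $\nu y_1$ is multiplied by $\chi(u)^{-1}$. Hence
\[
h=\nu y_0/R,\qquad w/R,\qquad \beta=R\nu y_1
\]
are invariant. Since $u\mapsto(\chi(u),u')$ is an isomorphism $T\to\R_+\times E^\circ$, the functions $(x,R,y')$, $(h,w/R)$ and $\beta$ give an equivariant diffeomorphism
\begin{equation}\label{prod}
\widetilde X\cong G\times S^2\times\R .
\end{equation}

Let $\OK$ be the ring of integers and $U=\OK^*\cap T$. By Dirichlet's unit theorem, $U$ is a cocompact lattice in $T$. It is free abelian, because it embeds in $\R_+$ via $u\mapsto u_0$. For $j\geq1$ let $U^j$ be the subgroup of $j$-th powers. Then
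\[
\Gamma_j=j\OK\rtimes U^j
\]
is a cocompact lattice in $G$. By (\ref{prod}) it acts freely and properly discontinuously on $\widetilde X$. The quotient $B_j=\Gamma_j\backslash G$ is a bundle of $n$-tori over an $(n-1)$-torus.

\subsection*{Two domains and their Levi forms}

For $w\neq0$ we also have the invariant functions
\[
Y_0=\frac{\nu y_0}{|w|}=\frac{h}{\sqrt{1-h^2}},\qquad Y_1=\nu y_1|w|=\beta\sqrt{1-h^2}.
\]
We consider smooth functions $F:\R\to\R$ of two types:
\begin{itemize}
\item[(T)] $F(Y)=1-Y^2$.
\item[(O)] $F(Y)=(1+Y^2)^{-1}$ for $Y\le0$, and $F''(Y)<0$ for $Y\geq0$.
\end{itemize}
Functions of type (O) exist, since the second derivative of $(1+Y^2)^{-1}$ at $0$ is negative. Such a function has exactly one zero $Y_*$, and $Y_*>0$, $F'(Y_*)<0$. For both types we have $F(0)=1$ and
\begin{equation}\label{mono}
YF'(Y)<0\quad\text{for }Y\neq0 .
\end{equation}

Let $\widetilde D$ be the closure in $\widetilde X$ of the set $\{w\neq0,\ Y_1^2\le F(Y_0)\}$, and let $\widetilde M=\partial\widetilde D$. The inequality is equivalent to
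\[
\beta^2\le\Phi(h),\qquad\text{where }\Phi(h)=(1+Y_0^2)F(Y_0).
\]
For type (T), the function $\Phi$ is nonnegative exactly on $|h|\le1/\sqrt2$. For type (O), it equals $1$ on $(-1,0]$. It therefore extends smoothly to $h=-1$, and it is nonnegative exactly on an interval $[-1,h_*]$ with $h_*<1$. In both cases the zeros of $\Phi$ are simple.

Under (\ref{prod}) we thus have $\widetilde D=G\times\Delta$, where $\Delta\subset S^2\times\R$ is a smooth solid torus for type (T) and a smooth ball for type (O). Consequently $D_j=\Gamma_j\backslash\widetilde D$ is a compact complex manifold of dimension $n+1$, with boundary
\begin{equation}\label{top}
M_j=\Gamma_j\backslash\widetilde M\cong
\begin{cases}B_j\times S^1\times S^1&\text{for type (T)},\\ B_j\times S^2&\text{for type (O)}.\end{cases}
\end{equation}

Where $w\neq0$, write $w=e^{r+i\vartheta}$ and use the local holomorphic coordinate $i\log w=-\vartheta+ir$. Then $\widetilde M$ is the tube over the hypersurface
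\[
S=\{(y,r)\mid\rho=0\},\qquad \rho=\tfrac12\left(Y_1^2-F(Y_0)\right).
\]
The functions $((Y_0,Y_1),r,y')$ identify $S$ with $\gamma\times\R\times E^\circ$, where $\gamma$ is the plane curve $Y_1^2=F(Y_0)$. We introduce
\begin{gather*}
\rho_0=-\tfrac12F'(Y_0),\qquad \rho_1=Y_1,\qquad \mu_k=Y_k\rho_k,\qquad \lambda=\tfrac12(\mu_0+\mu_1),\\
a_0=r-\log\nu,\qquad a_1=-r-\log\nu,\qquad \sigma=(y')^{-1}dy' .
\end{gather*}
Then $y_k=e^{a_k}Y_k$ for $k=0,1$, and $\tr\sigma=-da_0-da_1$, $2\,dr=da_0-da_1$. By (\ref{mono}), and since $\gamma$ misses the origin,
\begin{equation}\label{signs}
\mu_0\geq0,\qquad\mu_1\geq0,\qquad\lambda>0\qquad\text{on }S.
\end{equation}
From $dY_k=e^{-a_k}dy_k-Y_k\,da_k$ we obtain $d\rho=\xi_0\,dy_0+\xi_1\,dy_1+\tr(\xi'dy')+t\,dr$ with
\begin{equation}\label{xi}
\xi_k=e^{-a_k}\rho_k,\qquad \xi'=\lambda\,(y')^{-1},\qquad t=\mu_1-\mu_0 .
\end{equation}
Proposition \ref{tube} now gives the $G$-invariant form
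\begin{equation}\label{alpha}
\alpha=\xi_0\,dx_0+\xi_1\,dx_1+\tr(\xi'dx')-t\,d\vartheta\qquad\text{on }\widetilde M\cap\{w\ne0\}.
\end{equation}

\begin{prop}\label{levi}
For both types, the boundary of $\widetilde D$ has Levi signature $(p,q)$ at every point.
\end{prop}

\begin{proof}
\textit{Case 1: $w\neq0$.} In terms of symmetric products,
\[
\Hess\rho=d\xi_0\,dy_0+d\xi_1\,dy_1+\tr(d\xi'\,dy')+dt\,dr .
\]
By (\ref{xi}),
\begin{align*}
d\xi_k\,dy_k&=d\rho_k\,dY_k+(Y_k\,d\rho_k-\rho_k\,dY_k)\,da_k-\mu_k\,da_k^2,\\
\tr(d\xi'\,dy')+dt\,dr&=d\lambda\,\tr\sigma-\lambda\tr(\sigma^2)+dt\,dr
=-d\mu_0\,da_0-d\mu_1\,da_1-\lambda\tr(\sigma^2).
\end{align*}
The mixed terms add up to $-2\sum_k\rho_k\,dY_k\,da_k$. On $TS$ we have $\rho_1dY_1=-\rho_0dY_0$, so this sum equals $-4\rho_0\,dY_0\,dr$. Therefore
\begin{equation}\label{II}
\II=dY_1^2-\tfrac12F''dY_0^2+2F'dY_0\,dr-\mu_0\,da_0^2-\mu_1\,da_1^2-\lambda\tr(\sigma^2).
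\end{equation}

The forms $(dY,dr,\sigma)$ identify a tangent space of $S$ with $T\gamma\oplus\R\oplus E_+\oplus E_-$. By (\ref{dims}), the forms $da_0$ and $da_1$ vanish on $E_-$. Hence $E_-$ is $\II$-orthogonal to the other three summands, and $\II$ is positive definite on it.

On $\R\oplus E_+$ only the last three terms of (\ref{II}) remain, and they are nonpositive by (\ref{signs}). If all of them vanish on a vector, then $\sigma=0$ on this vector. Then $\II=-2\lambda\,dr^2$, so $dr=0$ as well. Thus $\II$ is negative definite on the $q$-dimensional space $\R\oplus E_+$.

It now suffices to find one positive vector in $T\gamma\oplus\R$. Indeed, $\II$ then has signature $(1,q)$ on $T\gamma\oplus\R\oplus E_+$, and $(p,q)$ in total. Where $F''(Y_0)<0$, every nonzero vector in $T\gamma$ is positive. This leaves type (O) with $Y_0<0$. There
\[
F'=-2Y_0F^2,\qquad F''=(6Y_0^2-2)F^3,\qquad dY_1^2=Y_0^2F^3dY_0^2,\qquad 2\lambda=(1+2Y_0^2)F^2 .
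\]
On the vector with $dY_0=1$, $dr=F'/(2\lambda)$ and $\sigma=0$, the form (\ref{II}) takes the value
\[
(1-2Y_0^2)F^3+\frac{(F')^2}{2\lambda}
=\frac{(1-4Y_0^4)F^5+4Y_0^2(1+Y_0^2)F^5}{2\lambda}
=\frac{(1+4Y_0^2)F^5}{2\lambda}>0 .
\]

\textit{Case 2: $w=0$.} This occurs only for type (O), at points with $y_0<0$. Near such a point $\widetilde D$ is given by $\log|\beta|\le0$, and
\[
\log|\beta|=\log|y_0y_1N(y')|+\tfrac12\log\Big(1+\frac{|w|^2}{\nu^2y_0^2}\Big).
\]
At $w=0$ the second summand has vanishing differential, and its complex Hessian is a positive multiple of $|dw|^2$. So the Levi form is the direct sum of a positive line and the Levi form of the tube over $\{|y_0y_1N(y')|=1\}\subset K_\R$.

The Hessian of the first summand is $-(dy_0/y_0)^2-(dy_1/y_1)^2-\tr(\sigma^2)$, which has signature $(p-1,q+1)$. The tangent space of the level set is the orthogonal complement of the negative vector $y$. The tube therefore has signature $(p-1,q)$, and the claim follows.
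\end{proof}

\section{The contact structures}\label{cont}

\subsection*{Type (O): overtwisted boundaries}

Let $\mathbb D=\{v\in\C\mid |v|^2<3\pi/2\}$, and write $v=\sqrt s\,e^{i\vartheta}$. On $\R\times\mathbb D\cong\R^3$ consider the smooth contact form
\[
\alpha_{ot}=-\cos s\,dx_0-\sin s\,d\vartheta .
\]
It has the overtwisted disc $\{x_0=0,\ s\le\pi\}$. Its Reeb field $-\cos s\,\partial_{x_0}-\sin s\,\partial_\vartheta$ is complete. Our model is the contact manifold
\[
Z=\{(x,v,\eta_1,\eta')\in K_\R\times\mathbb D\times\R_+\times E^\circ\},\qquad
\alpha_Z=\alpha_{ot}+\eta_1\,dx_1+\tr(\eta'dx').
\]

\begin{prop}\label{model}
For type (O), the open subset $\widetilde M^+=\widetilde M\cap\{y_1>0\}$ is contactomorphic to $(Z,\ker\alpha_Z)$.
\end{prop}

\begin{proof}
We first determine the conormal directions of $S^+=S\cap\{y_1>0\}$. Let
\[
\mathcal C=\{(\xi,t)\in K_\R\times\R\mid \xi_1>0,\ \xi'\in E^\circ,\ (\xi_0,t)\neq(0,0)\}.
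\]
Let $\mathcal C'\subset\mathcal C$ be the complement of $\{\xi_0\le0,\ t\le0\}$. Equivalently, $\mathcal C'$ is the set where
\begin{equation}\label{polar}
(-\xi_0,t)=\varrho\,(\cos s,\sin s)\qquad\text{with }\varrho>0,\quad 0<s<3\pi/2 .
\end{equation}
We claim that the map $S^+\times\R_+\to\mathcal C$ given by $c\cdot(\xi,t)$, with $(\xi,t)$ as in (\ref{xi}), is a bijection onto $\mathcal C'$.

The group $T\times\R_+$ acts on $\mathcal C$ by $(\xi,t)\mapsto(cu^{-1}\xi,ct)$. Here $T$ preserves $Q=\xi_0\xi_1N(\xi')$ and acts simply transitively on the pairs $(\xi_1,\xi')$. Thus $\mathcal C$ is a principal $(T\times\R_+)$-bundle over the circle
\[
\big(\R^2\setminus\{0\}\big)\big/\big((Q,t)\sim(c^nQ,ct)\big).
\]
Likewise $S^+\times\R_+$ is a principal $(T\times\R_+)$-bundle over the interval $-\infty<Y_0<Y_*$. Our map is equivariant, and it is a local diffeomorphism by Propositions \ref{tube} and \ref{levi}. It therefore induces a local diffeomorphism from the interval to the circle. By (\ref{xi}), this induced map is given by
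\[
Q=-\tfrac12F'\sqrt F\,\lambda^{n-2},\qquad t=F+\tfrac12Y_0F' .
\]
For $Y_0\le0$ we have $t=F^2>0$, and for $Y_0>0$ we have $Q>0$. So the image lies in the open arc complementary to $\{Q\le0,\ t\le0\}$, and the map is strictly monotone. As $Y_0\to-\infty$,
\[
Q/t^n=Y_0F^{-3/2}\big(Y_0^2+\tfrac12\big)^{n-2}\longrightarrow-\infty .
\]
As $Y_0\to Y_*$, we have $Q\to0$ and $t\to\frac12Y_*F'(Y_*)<0$. These limits are the two ends of the arc, which proves the claim.

On $\widetilde M^+\cap\{w\neq0\}$ we now use (\ref{polar}) to define
\[
\Psi(z,w)=\big(x,\ \sqrt s\,e^{i\vartheta},\ \xi_1/\varrho,\ \xi'/\varrho\big).
\]
By the claim, $\Psi$ is a smooth bijection onto $Z\cap\{v\neq0\}$. By (\ref{alpha}) it satisfies $\Psi^*\alpha_Z=\alpha/\varrho$.

It remains to extend $\Psi$ over $w=0$. The map $\Psi$ and the form $\alpha/\varrho$ do not change if $(\xi,t)$ is multiplied by a positive function. Where $y_0<0$ we may therefore compute them from the defining function $\log\beta$. Its derivatives are
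\[
\xi_0=\frac{\nu^2y_0}{R^2},\qquad \xi_1=\frac1{y_1},\qquad \xi'=\frac{1+h^2}{2}\,(y')^{-1},\qquad t=\frac{|w|^2}{R^2}.
\]
These functions are smooth across $w=0$, and $\xi_0<0$ there. Since $\tan s=|w|^2/(\nu^2|y_0|)$, the function $v=\sqrt s\,e^{i\vartheta}$ is $w$ times a smooth positive function. Hence $\Psi$ extends smoothly, and $\Psi^*\alpha_Z$ is a contact form for $H$ on all of $\widetilde M^+$. In particular, $\Psi$ is a local diffeomorphism.

On $w=0$ we have $|y_0|y_1N(y')=1$, $\eta_1=|y_0|/y_1$ and $\eta'=|y_0|(y')^{-1}$. It follows that $\eta_1N(\eta')=|y_0|^n$. So every $(\eta_1,\eta')\in\R_+\times E^\circ$ comes from exactly one $y$, and $\Psi$ maps $\{w=0\}$ bijectively onto $\{v=0\}$.
\end{proof}

\begin{thm}\label{ot}
For type (O) and all sufficiently large $j$, the contact manifold $M_j$ is overtwisted.
\end{thm}

\begin{proof}
Use the real and imaginary parts of the components of $(\eta_1,\eta')$ as coordinates $\eta_1,\dots,\eta_{n-1}$. In suitable linear coordinates $\hat x_1,\dots,\hat x_{n-1}$ for $(x_1,x')$ we have $\alpha_Z=\alpha_{ot}+\sum_k\eta_k\,d\hat x_k$. The set on which all $\eta_k$ are positive is an open subset
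\[
(\R\times\mathbb D)\times(\R_+\times\R)^{n-1}\subset Z .
\]
The map $(\eta,\hat x)\mapsto(\log\eta,\eta\hat x)$ is a symplectomorphism $\R_+\times\R\to\R^2$. It identifies the second factor with $\C^{n-1}$ in such a way that $\sum_k\eta_k\,d\hat x_k=\lambda_{st}+df$ for some function $f$ on $\C^{n-1}$.

Let $\phi$ be the Reeb flow of $\alpha_{ot}$. The diffeomorphism $(m,\zeta)\mapsto(\phi_{f(\zeta)}(m),\zeta)$ pulls $\alpha_{ot}+\lambda_{st}$ back to $\alpha_{ot}+df+\lambda_{st}$. By (A) and Proposition \ref{model}, the manifold $\widetilde M$ is overtwisted.

Choose a compact neighbourhood $L\subset\widetilde M$ of an overtwisted disc. Only finitely many $g\in\Gamma_1$ satisfy $gL\cap L\neq\emptyset$. Since $\OK$ and $U$ are free abelian of finite rank, each $g\neq1$ lies in only finitely many $\Gamma_j$. Thus $L$ embeds in $M_j$ for all large $j$.
\end{proof}

\subsection*{Type (T): tight boundaries without symplectic fillings}

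\begin{thm}\label{ht}
For type (T) and every $j$, the contact manifold $M_j$ is hypertight, hence tight, and it is not strongly fillable.
\end{thm}

\begin{proof}
Here $w\neq0$ on $\widetilde M$, so (\ref{alpha}) descends to a global contact form on $M_j$. A contractible closed Reeb orbit would lift to a contractible closed Reeb orbit in $\widetilde M$. By Proposition \ref{tube}, the lift moves with constant nonzero velocity in the variables $(x,\vartheta)$. As it is closed, $x$ must be constant. Then the closed form $d\vartheta$ has nonzero integral over it, a contradiction. So $M_j$ is hypertight, and it is tight by (B).

By (\ref{top}) we may write $M_j=W\times S^1$, where $W=B_j\times\gamma$, the curve $\gamma$ is the unit circle, and $\vartheta$ is the coordinate on $S^1$. Formula (\ref{alpha}) reads
\[
\alpha=\alpha_0-t\,d\vartheta,\qquad t=Y_1^2-Y_0^2,
\]
with a $1$-form $\alpha_0$ on $W$. The function $t$ has four simple zeros on $\gamma$. They cut $W$ into four compact pieces $\Sigma_1,\dots,\Sigma_4$, each diffeomorphic to $B_j\times[0,1]$.

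On $\Sigma_k\times S^1$ we have $\alpha=f\,d\theta+\alpha_0$ with $f=|t|$ and $\theta=\pm\vartheta$. In the interior $d\theta+\alpha_0/f$ is a contact form, so $d(\alpha_0/f)$ is symplectic. Along $f=0$,
\[
0\neq\alpha\wedge(d\alpha)^n=n\,\alpha_0\wedge(d\alpha_0)^{n-1}\wedge df\wedge d\theta ,
\]
so $\alpha_0$ restricts to a contact form on $\partial\Sigma_k$. Hence each $\Sigma_k\times S^1$ is a Giroux domain. Two adjacent ones are glued along a common boundary component, and their union is connected and has nonempty boundary. Now (C) applies.
\end{proof}

\section{Compactification and the main result}\label{comp}

So far the boundaries have at least as many negative as positive Levi eigenvalues. To reverse this we close up the other side. The method is the toroidal compactification of cusps, cf. \cite{hi,amrt,sa}. We give the details because our cones are not convex when $K$ has complex places.

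\subsection*{A closed ambient manifold}

Let $P(y)=y_0y_1N(y')$, and let $C$ be one of the four open cones $\R_\pm\times\R_\pm\times E^\circ\subset K_\R$. The group $T$ acts simply transitively on $C/\R_+$. Hence $U$ acts freely, properly discontinuously and cocompactly on $C/\R_+$. Rationality will refer to $K\subset K_\R$.

\begin{prop}\label{fan}
For all large $j$ there is a $U^j$-invariant rational fan with support $C\cup\{0\}$ which is locally finite in $C$.
\end{prop}

\begin{proof}
By cocompactness, $C$ is covered by a $U$-invariant family $\mathcal K$ of strictly convex rational polyhedral cones in $C\cup\{0\}$ which is finite modulo $U$. This family is locally finite in $C$. We say that two cones \emph{meet} if they share a nonzero point. For large $j$, no member of $\mathcal K$ can be joined to a nontrivial $U^j$-translate of itself by a chain of at most six members in which neighbours meet.

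We treat the finitely many $U^j$-orbits in $\mathcal K$ one at a time. Suppose that the union of the orbits already treated is the support of an invariant, locally finite rational fan $\mathcal F$, each of whose cones lies in a member of $\mathcal K$. Let $\kappa$ represent the next orbit. Let $\mathcal L\subset\mathcal F$ be the finite subfan formed by the cones which meet $\kappa$ and their faces.

Cut $\kappa$ and the cones of $\mathcal L$ by a finite set of rational hyperplanes which suffices to define all of them. This gives a fan with support $\kappa\cup|\mathcal L|$ which subdivides $\mathcal L$. Extend the subdivision over the other cones of $\mathcal F$ in order of increasing dimension: whenever the boundary of a cone has been subdivided, join it to a rational interior ray. Only cones which meet $|\mathcal L|$ are changed. By the choice of $j$, the operation can be carried out simultaneously at all $U^j$-translates of $\kappa$. This completes the inductive step.
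\end{proof}

\begin{prop}\label{closed}
For all large $j$, the manifold $D_j$ is a domain in a closed connected complex manifold $X_j$.
\end{prop}

\begin{proof}
First we add points with $w=\infty$. The action (\ref{act}) extends to
\[
\widehat X=\{(z,w)\in\C^n\times\PP^1\mid y'\in E^\circ,\ (y_0,w)\neq(0,0),\ (y_1,w)\neq(0,\infty)\}\supset\widetilde X .
\]
Consider the function
\[
m=\nu^2y_0^2-\nu^2y_1^2+\frac{|w|^2-1}{|w|^2+1}.
\]
Along a $G$-orbit in $\widehat X$ it depends only on $\chi(u)$, with positive derivative. It is negative for small $\chi(u)$ and positive for large $\chi(u)$. Hence $\widehat X\cong G\times\{x=0,\ y'=1,\ m=0\}$.

The second factor is a closed subset of $\R^2\times\PP^1$, because $|m|\geq1$ at the excluded points. On it we have $|y_0^2-y_1^2|\le1$ and $P=y_0y_1$. Therefore $\Gamma_j\backslash\widehat X$ is a connected complex manifold on which the invariant function $P$ is proper.

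Choose $c>\max_{D_j}|P|$. The set $\{|P|>c\}$ is the disjoint union, over the four cones $C$, of the manifolds
\[
(V_C\times\PP^1)/U^j,\qquad V_C=\{[z]\in\mathbb T\mid y\in C,\ |P(y)|>c\},
\]
where $\mathbb T=\C^n/j\OK\cong(\C^*)^n$. Let $\overline{\mathbb T}$ be the torus embedding defined by the fan of Proposition \ref{fan}. Put $A=\overline{\mathbb T}\setminus\mathbb T$ and $\overline V_C=V_C\cup A$. We use two standard properties of a nonzero cone $\kappa$ of the fan, see \cite[Chapter I]{amrt}:
\begin{enumerate}
\item The closure of $\{y\in\kappa\}$ in $\overline{\mathbb T}$ is compact.
\item Let $a\in A$ be a point of the orbit belonging to $\kappa$, and let $e$ lie in the relative interior of $\kappa$. There is a bounded set $\Omega\subset K_\R$ such that, for every $\tau>0$, some neighbourhood of $a$ meets $\mathbb T$ only in points with $y\in\Omega+\tau e+\kappa$.
\end{enumerate}
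The set $(\kappa\setminus\{0\})/\R_+$ is a compact subset of $C/\R_+$. For large $\tau$, the set $\Omega+\tau e+\kappa$ therefore lies in $C$ and projects into a fixed compact subset of $C/\R_+$. The infimum of $|P|$ on it tends to infinity with $\tau$.

It follows that $\overline V_C$ is open in $\overline{\mathbb T}$, and that $|P|$ extends continuously by the value $\infty$ on $A$. Since $\mathbb T$ is dense and $U^j$ acts properly discontinuously on $C/\R_+$, it also follows that $U^j$ acts properly discontinuously on $\overline V_C$. This action is free, because $U^j$ is torsion-free. Finally, by local finiteness of the fan, every point of $A$ lies in one of the compact sets in 1. There are finitely many of these modulo $U^j$, so the subset $\{|P|\geq 2c\}$ of $\overline V_C$ is compact modulo $U^j$.

Attaching the four spaces $(\overline V_C\times\PP^1)/U^j$ to $\Gamma_j\backslash\widehat X$ thus gives a compact connected normal complex space. It is Hausdorff because $|P|$ separates the new points from the old ones. Its singularities lie in the added set. A resolution \cite{hir} which is an isomorphism over the smooth locus is the required manifold $X_j$.
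\end{proof}

\subsection*{The main result}

\begin{thm}\label{main}
Let $p,q\geq1$. For each of the following two properties there is a compact complex manifold of complex dimension $p+q+1$ whose boundary is connected, real-analytic, of Levi signature $(p,q)$, and has that property:
\begin{enumerate}
\item The induced contact structure is overtwisted.
\item The induced contact structure is hypertight and not strongly fillable.
\end{enumerate}
In both cases the boundaries realize infinitely many homotopy types.
\end{thm}

\begin{proof}
Let $p\le q$ and let $j$ be large. By Proposition \ref{levi} and Theorems \ref{ot} and \ref{ht}, the domains $D_j$ of types (O) and (T) have the required signature and contact structures.

For type (T) the boundary is real-analytic. For type (O), fix $h_1\in(h_*,1)$ and replace $\Phi$ by a polynomial which is $C^2$-close to it on $[-1,h_1]$. The functions $h$ and $\beta$ are real-analytic, so the new domain $\{h<h_1,\ \beta^2\le\Phi(h)\}$ has real-analytic boundary. Linear interpolation between the two functions gives an isotopy of closed hypersurfaces of signature $(p,q)$. By Gray's theorem, the contact structure is unchanged up to contactomorphism.

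By Proposition \ref{closed}, the closure of $X_j\setminus D_j$ is a compact complex manifold with the same boundary. Its Levi signature is $(q,p)$. This covers the remaining signatures.

Finally, $\pi_1(B_j)=j\OK\rtimes\Z^{n-1}$, where $\Z^{n-1}=\pi_1(T/U^j)$ acts through its quotient $U^j$. Hence the torsion subgroup of $H_1(M_j;\Z)$ is $\OK/\mathfrak a_j$, where $\mathfrak a_j\neq0$ is the ideal generated by the elements $u^j-1$ with $u\in U$. If $j$ is a multiple of the order of $(\OK/\ell\OK)^*$ for an integer $\ell\geq2$, then $\mathfrak a_j\subset\ell\OK$. So the order of the torsion subgroup is unbounded in $j$.
\end{proof}

Combined with the classical theory of the definite case, this determines the signatures in which integrability implies tightness or fillability.

\begin{thm}\label{dich}
Let $p,q\geq0$ with $p+q\geq2$. The following are equivalent:
\begin{enumerate}
\item $p=0$ or $q=0$.
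\item Every closed CR manifold of signature $(p,q)$ is tight.
\item Every closed tight CR manifold of signature $(p,q)$ is strongly fillable.
\end{enumerate}
The equivalence remains true if 2. and 3. are restricted to real-analytic boundaries of compact complex manifolds.
\end{thm}

\begin{proof}
A definite Levi form is positive for one of the two coorientations. So 1. implies 2. and 3. by the results \cite{bdm,hl,ssz} recalled in the introduction. If $p,q\geq1$, then Theorem \ref{main} contradicts both 2. and 3., even in their restricted form.
\end{proof}

\begin{remark}
We do not know whether the complex manifold in Theorem \ref{main} can be chosen to be K\"ahler or simply connected. The construction depends on the infinite unit group of $K$, and it does not decide which overtwisted structures on a given closed manifold underlie CR structures.
\end{remark}

\end{document}
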